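\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cT}{{\mathcal{T}}}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{On the partially symmetric rank of a general form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the first partial derivatives of a general form of degree
$d\ge4$, in any number of variables, cannot be spanned by fewer powers of
linear forms than are needed to write the form itself. Equivalently, for
a general symmetric tensor of order $d$, the partially symmetric rank of
type $(d-1,1)$ equals the Waring rank. The same holds for a general form
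of any given Waring rank. Together with the case of cubics, due to Li,
this settles the generic Comon problem for the partition $(d-1,1)$. The
proof counts the syzygies of a few linear forms that vanish on a
decomposition, and uses a tangency argument to control the excess
components of their zero loci.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statement of main results}

Let $V$ be a complex vector space of dimension $N$, and let $F\in S^dV$ be
a form of degree $d$, or equivalently a symmetric tensor. The {\it Waring
rank} of $F$ is the least $r$ such that
$$F=\sum_{j=1}^r z_j^{\otimes d},\qquad z_j\in V.$$
One may release the last factor and ask for the least $r$ such that
\begin{equation}\label{dec}
F=\sum_{j=1}^r z_j^{\otimes (d-1)}\otimes c_j,\qquad z_j,c_j\in V.
\end{equation}
This is the {\it partially symmetric rank of type $(d-1,1)$}. An
expression \eqref{dec} exists exactly when all the first derivatives of
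$F$ lie in the span of $z_1^{d-1},\dots,z_r^{d-1}$, so it is also called
the {\it gradient rank} of $F$ \cite{GOV}.

The gradient rank is at most the Waring rank. A summand of \eqref{dec}
depends on $2N-1$ parameters instead of $N$, so a count of parameters
leaves room for a saving of almost one half. We prove that for a general
form nothing can be saved.

\begin{Thm}\label{main}
Let $d\ge4$ and $N\ge1$. The gradient rank of a general form $F\in S^dV$
equals its Waring rank. Thus it is
$$\left\lceil\frac1N\binom{N+d-1}{d}\right\rceil,$$
except for $d=4$ and $N=3,4,5$, where it is $6,10,15$ respectively.
\end{Thm}

As usual, ``general'' means outside a proper Zariski closed subset. The
theorem is a case of a statement which covers all ranks. Write
$\sigma_r\subset S^dV$ for the closure of the set of forms of Waring rank
at most $r$.

\begin{Thm}\label{main2}
Let $d\ge4$ and $N,r\ge1$. The forms of gradient rank at most $r$ make up
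a subset of $S^dV$ of dimension at most $Nr$. If $r$ does not exceed the
generic Waring rank, then a general element of $\sigma_r$ has gradient
rank exactly $r$.
\end{Thm}

\subsection{Some historical remarks}

Comon's problem \cite{CGLM} asks whether the Waring rank of a symmetric
tensor equals its rank as an ordinary tensor. Gesmundo, Oneto and Ventura
\cite[Question 1.2]{GOV} posed the same question for the partially
symmetric rank attached to each partition of $d$, and answered it for
several special families of forms. Without a genericity assumption the
answer is negative. After work of Shitov \cite{Sh}, Lovitz \cite{Lo} gave
an explicit cubic counterexample to Comon's problem, and Li \cite{Li}
observed that its gradient rank is smaller than its Waring rank.

For general forms equality is expected, see \cite[\S3]{CMM}. Flattenings
and Kruskal's criterion prove it for a general element of $\sigma_r$ when
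$r$ is small \cite{CMM,COV}. For fixed $d$ these methods reach ranks of
order $N^{\lfloor d/2\rfloor}$, whereas the generic rank has order
$N^{d-1}$. They reach the generic rank for binary forms and in a few
sporadic cases, such as ternary sextics and octics \cite{BBCG}.

The closest result to ours is due to Li \cite{Li}, who recently proved
that the gradient rank of a general {\it cubic} equals its Waring rank.
Theorem \ref{main} supplies all the remaining degrees. We do not treat
the other partitions of $d$. In particular, the generic problem for the
ordinary tensor rank is not settled here.

\subsection{Outline of the proof}

Let $Z$ be the set of the points $[z_j]$ in \eqref{dec}. The forms whose
derivatives lie in the span of the $z_j^{d-1}$ fill a linear space, which
may be larger than the span of the $z_j^d$. One has to show that this
excess is paid for by the special position of $Z$.

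From \cite{Li} we take the bookkeeping by transcendence degrees and the
following duality: the excess measures the failure of $Z$ to impose
independent conditions on the tuples $(Q_i)$ of forms of degree $d-1$
with $\sum\xi_iQ_i=0$, where the $\xi_i$ are the coordinates. The
difficulty is that the zero locus of such a tuple may have components of
too large a dimension. For cubics, Li analyses these components through
their hyperplane sections and their spaces of quadrics.

We use instead the syzygies of only some of the coordinates, roughly
$2N/d$ of them when $d$ is large. Then every component of the zero locus
has large dimension. A tangency argument, in the style of Terracini's
Lemma and of the theory of weak defectivity \cite{CC}, shows that a single
excess component already costs more parameters than all the points of $Z$
can gain by moving on it. The part of the excess which the smaller system
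does not detect is recovered from a few auxiliary hypersurfaces. When $N$
is small with respect to $d$, hypersurfaces of degree $d-2$ are enough.

\subsection{Outline of the paper}
Section \ref{prel} contains the notation and the cases with few
variables. In section \ref{tang} we prove the estimate for excess
components (Proposition \ref{excess}). In section \ref{pf} we turn it into
a numerical criterion and prove the two theorems. The finitely many cases
where the parameters are chosen by hand are listed in section \ref{low}.

\section{Preliminaries on prolongations}\label{prel}

Throughout, $m=d-1\ge3$. We denote by $\nu_j(t)=\binom{t+j-1}{j}$ the
number of monomials of degree $j$ in $t$ variables, so that
$\nu_j(t)=\sum_{i=1}^t\nu_{j-1}(i)$. We put
$$E=\frac{\nu_d(N)}{N}=\frac{(N+1)\cdots(N+m)}{d!},\qquad
k_0=\lceil E\rceil-1.$$

We extend scalars to an algebraically closed field $\Omega$ of infinite
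transcendence degree over $\CC$. For tuples $u,v$ of points of varieties
over $\CC$, we write $\tau(u)$ for the transcendence degree of $\CC(u)$
over $\CC$, and $\tau(u\mid v)=\tau(u,v)-\tau(v)$. Similarly $\tau_K(u)$
is the transcendence degree of $K(u)$ over a subfield $K\subset\Omega$.
A {\it generic} element of a variety is always generic over the field
generated by the data already chosen. Since $\CC^n$ is Zariski dense in
$\Omega^n$, linear forms which are {\it general} with respect to finitely
many given objects can be chosen with complex coefficients. Such a choice
does not affect any transcendence degree.

We identify a closed subset $Y\subset\PP(V)$ with its cone in $V$, and
$\dim Y$ always means the dimension of the cone. So a point
$z\in\PP(V)$ which lies on a variety $Y$ defined over the algebraic
closure of $\CC(v)$ has $\tau(z\mid v)\le\dim Y-1$.

Let $S=\bigoplus S_j$ be the ring of polynomials on $V$. The space $S_j$
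is dual to $S^jV$, and the derivative $\xi\lrcorner F$ in the direction
$\xi\in S_1$ is, up to a constant, adjoint to the multiplication by $\xi$.
The {\it prolongation} of a subspace $P\subset S^mV$ is
$$P^{(1)}=\{F\in S^dV:\ \xi\lrcorner F\in P\text{ for all }\xi\in S_1\}.$$
For general linear forms $\xi_1,\dots,\xi_N$ put
$$U_i=\{\xi_1=\dots=\xi_i=0\}\subset V,\qquad
\delta_i=\delta_i(P)=\dim(P\cap S^mU_i).$$

\begin{Lem}\label{green}
Let $P\subset S^mV$ and $0\le a'\le a<N$.

(i) The ratio $\delta_i/\nu_m(N-i)$ does not increase with $i$, for
$0\le i<N$.

(ii) If $\dim P<\nu_m(a+1)$, then $\delta_a=0$.

(iii) One has
$$\dim(P^{(1)}\cap S^dU_a)\le\sum_{i\ge a}\delta_i\le
\delta_{a'}\,\frac{\nu_d(N-a)}{\nu_m(N-a')}.$$
\end{Lem}
\begin{proof}
(i) Put $U=U_i$ and $\lambda=\nu_m(N-i-1)/\nu_m(N-i)$. For a subspace
$Q\subset S^mU$, let $\varphi(Q)=\dim(Q\cap S^mU')-\lambda\dim Q$, where
$U'$ is a general hyperplane of $U$. We have
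$\varphi(Q+Q')+\varphi(Q\cap Q')\ge\varphi(Q)+\varphi(Q')$. Hence there is
a largest subspace on which $\varphi$ attains its maximum. It is
$GL(U)$-invariant, so it is $0$ or $S^mU$, and $\varphi$ vanishes on both.
Thus $\varphi(P\cap S^mU)\le0$, which is the claim.

(ii) Green's hyperplane restriction theorem \cite{G} implies that if $I$
is a homogeneous ideal, $t\ge1$ and $\dim(S/I)_m<\nu_m(t+1)$, then
$\dim(S/(I,\xi))_m<\nu_m(t)$ for a general linear form $\xi$. Apply this
$a$ times, starting from the ideal generated by the annihilator of $P$.

(iii) The derivative in the direction $\xi_{i+1}$ maps
$P^{(1)}\cap S^dU_i$ to $P\cap S^mU_i$, with kernel
$P^{(1)}\cap S^dU_{i+1}$. This gives the first inequality, and the second
follows from (i).
\end{proof}

For a reduced closed set $Y\subset\PP(V)$, with Hilbert function $h_Y$,
let $P_Y$ be the span of the $m$-th powers of the points of $Y$. Then
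$\delta_0(P_Y)=h_Y(m)$ and $\delta_1(P_Y)=h_Y(m)-h_Y(m-1)$. Lemma
\ref{green} gives
\begin{gather}
h_Y(m)\le\frac{N+m-1}{m}\,h_Y(m-1),\label{growth}\\
\dim P_Y^{(1)}\le h_Y(m)+\frac{N+m-1}{m+1}\bigl(h_Y(m)-h_Y(m-1)\bigr).
\label{prol}
\end{gather}

\begin{Def}\label{good}
The pair $(m,N)$ is {\it good} if the following holds. Whenever
$Z\subset\PP(V)$ is a set of $k\le k_0$ points over $\Omega$ with
$\dim P_Z=k$, and $F\in P_Z^{(1)}$, one has $\tau(F)\le Nk$.
\end{Def}

Our goal is to prove that all pairs with $m\ge3$ are good. In the proofs
below, $Z$, $k$ and $F$ are as in the definition, $P=P_Z$, and $I(Z)$ is
the ideal of $Z$. Note that
\begin{equation}\label{basic}
\tau(F)\le\tau(Z)+\dim P^{(1)}.
\end{equation}
We can already treat the cases with few variables.

\begin{Prop}\label{tiny}
The pair $(m,N)$ is good if $N\le3$, or if $N=4$ and $m\le5$.
\end{Prop}
\begin{proof}
The case $N=1$ is trivial. In the other cases $E\le\nu_m(3)$ and
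$E\le\nu_{m-1}(N)$. Since $k<E$, we get $\delta_2=0$, hence
$\dim P^{(1)}\le k+\delta_1$, and also $I(Z)_{m-1}\ne0$. For a generic
$g\in I(Z)_{m-1}$ we have
$$\tau(Z)+\nu_{m-1}(N)-(k-\delta_1)=\tau(Z,g)\le\nu_{m-1}(N)+(N-2)k,$$
because $Z$ lies on the hypersurface $g=0$. Now use \eqref{basic}.
\end{proof}

\begin{Prop}\label{few}
Let $B=\lceil (N+m-1)/(m+1)\rceil$. If
\begin{equation}\label{fewcond}
(B+1)(N+m-1)\le mN,
\end{equation}
then $(m,N)$ is good. In particular this is so when $m\ge6$ and
$5\le N\le m^2-3m-2$, when $m\ge9$ and $N=4$, and when $m=5$ and
$6\le N\le8$.
\end{Prop}
\begin{proof}
Let $g=(g_1,\dots,g_B)$ be a generic tuple of elements of $I(Z)_{m-1}$.
For $1\le i\le B$, let $Y_i$ be the union of the components of codimension
less than $i$ of the base locus of $I(Z)_{m-1}$. Outside this base locus,
the set $\{g_1=\dots=g_{i-1}=0\}$ has pure codimension $i-1$. Hence $Y_i$
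is a union of components of that set, and it is defined over the algebraic
closure of $\CC(g_1,\dots,g_{i-1})$. Since $g_i$ vanishes on $Y_i$,
\begin{equation}\label{taug}
\tau(g)\le B\nu_{m-1}(N)-\sum_{i=1}^Bh_{Y_i}(m-1).
\end{equation}

Among the unions of components of $Y_B$, including the empty one, choose
$\Gamma$ which maximizes $|Z\cap\Gamma|-h_\Gamma(m-1)$. Put
$Z'=Z\setminus\Gamma$ and $k'=|Z'|$. Comparing $\Gamma$ with $\emptyset$
and with $\Gamma\cup Y_i$, we find
\begin{equation}\label{maxim}
h_\Gamma(m-1)\le k-k',\qquad |Z'\cap Y_i|\le h_{Y_i}(m-1).
\end{equation}
Each $z\in Z'$ lies on $\{g=0\}$, and so
$\tau(z\mid g)\le N-1-B+|\{i:z\in Y_i\}|$. By \eqref{taug} and
\eqref{maxim},
$$\tau(g,Z')\le B\nu_{m-1}(N)+(N-1-B)k'.$$

The set $Y=\Gamma\cup Z'$ contains $Z$ and is defined over the algebraic
closure of $\CC(g,Z')$. Since $F\in P_Y^{(1)}$, formula \eqref{prol} gives
\begin{align*}
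\tau(F\mid g,Z')&\le(B+1)h_Y(m)-Bh_Y(m-1)\\
&\le(B+1)\bigl(k'+h_\Gamma(m)\bigr)-Bh_Z(m-1).
\end{align*}
On the other hand
$\tau(g\mid F)\ge\tau(g\mid F,Z)=B\bigl(\nu_{m-1}(N)-h_Z(m-1)\bigr)$.
Therefore
$$\tau(F)\le\tau(F,g,Z')-\tau(g\mid F)\le Nk'+(B+1)h_\Gamma(m).$$
By \eqref{growth}, \eqref{fewcond} and \eqref{maxim}, the last term is at
most $N(k-k')$. This proves the first assertion.

If $3\le N\le m+3$, then $B=2$ and \eqref{fewcond} reads
$(N-3)(m-3)\ge6$. If $m\ge6$ and $m+4\le N\le m^2-3m-2$, then
$3\le B\le m-3$ and $N\ge(B-2)(m+1)+3$. So it suffices that
$$\bigl((B-2)(m+1)+3\bigr)(m-1-B)-(B+1)(m-1)\ge0.$$
The left side is concave in $B$, and its values at $B=3$ and $B=m-3$ are
$(m-6)(m+2)$ and $(m-6)(m+1)$.
\end{proof}

\section{The tangency statement}\label{tang}

Fix independent linear forms $\xi_1,\dots,\xi_a$ over $\CC$, with $a\ge2$,
and consider the space of syzygies
$$\cS=\Bigl\{(Q_1,\dots,Q_a)\in S_m^{\,a}:\ \sum_{i=1}^a\xi_iQ_i=0\Bigr\}.$$
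We regard its elements as maps $V\to\Omega^a$. Away from the common zeros
of the $\xi_i$, the vanishing of an element of $\cS$ amounts to $b=a-1$
equations. So on a variety of dimension $x$ its zero locus has expected
dimension $y=x-b$. In this section we assume that
\begin{equation}\label{hyp}
y\ge2,\qquad (m-1)a\ge2(y+1),
\end{equation}
and we put $A=\nu_{m-1}(y+1)$ and $\kappa=2/a$. The function $\nu_{m-1}$
is convex and $\nu_{m-1}(y+2)=A\bigl(1+\frac{m-1}{y+1}\bigr)$. Hence
\begin{equation}\label{convex}
\nu_{m-1}(y+l)\ge A\bigl(1+\kappa(l-1)\bigr)\quad\text{for } l\ge1.
\end{equation}
Moreover $A\ge\nu_2(y+1)\ge2(y+1)$.

\begin{Prop}\label{excess} ({\bf Cost of an excess component.})
Let $K\subset\Omega$ be an algebraically closed field of finite
transcendence degree over $\CC$. Let $X$ be an irreducible cone defined
over $K$, with $\dim X\ge x$, on which $\xi_1,\dots,\xi_a$ cut out a subset
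of codimension $a$. Assume that $\omega\in\cS$ vanishes on a subvariety of
$X$ of dimension $\dim X-b+s$, with $s\ge1$. Then
$$\tau_K(\omega)\le\dim\cS-s\,(bA-x).$$
\end{Prop}

We will distinguish the components according to their linear span, as
Tseng \cite{T} does for excess intersections of hypersurfaces. We need two
lemmas. For integers $s\ge1$ and $0\le c\le b-s$, put
$$\sigma=s+c,\qquad q=b-c,\qquad
\gamma(l)=\min\bigl(\sigma,\ l+\max(\sigma-q,0)\bigr),$$
$$\Phi(s,c)=\sum_{l=0}^{q}\gamma(l)\,\nu_{m-1}\bigl(y+\min(s,l)\bigr).$$

\begin{Lem}\label{linear}
Let $Y$ be an irreducible cone of dimension $t=y+s$. Assume that
$\xi_1,\dots,\xi_a$ are completed to a map
$\pi=(\xi_1,\dots,\xi_x):V\to\Omega^x$ which is finite on $Y$, and that
$\pi(Y)$ spans a subspace $L$ of codimension $c$. Let $\cT\subset\cS$ be a
subspace whose values at each point of $Y$ span at most $b-\sigma$
dimensions. Then $\codim_\cS\cT\ge\Phi(s,c)$.
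\end{Lem}
\begin{proof}
Let $R$ be the coordinate ring of $Y$. The vector
$\xi=(\xi_1,\dots,\xi_a)\in R^a$ is nonzero, since $c<a$. Over the
fraction field of $R$, the annihilator of $\cT$ has dimension at least
$\sigma+1$ and contains $\xi$. So there are
$\lambda_1,\dots,\lambda_\sigma\in R^a$ which annihilate $\cT$, and such
that
$$C_p=\langle\xi(p),\lambda_1(p),\dots,\lambda_\sigma(p)\rangle
\subset\Omega^a$$
has dimension $\sigma+1$ for general $p\in Y$. They define an $S$-linear
map $\lambda:S^a\to R^\sigma$. Let $W\subset R^\sigma$ be the span of the
images of the Koszul syzygies $\xi_ie_j-\xi_je_i$. Then $\lambda(\cT)=0$
and $\lambda(\cS)\supset S_{m-1}W$, so that
$\codim\cT\ge\dim S_{m-1}W$.

We first bound the rank of the evaluation of $W$ at general points
$p_1,p_2,\dots$ of $Y$. Put $v_j=\xi(p_j)$. This rank is the dimension of
$\sum_jv_j\wedge C_{p_j}\subset\bigwedge^2\Omega^a$. The irreducible set
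$\xi(Y)$ spans at least $a-c=q+1$ dimensions. Let $j\le q+1$. Then
$v_1,\dots,v_j$ are independent. Since $p_1,\dots,p_{j-1}$ are general
with respect to $p_j$,
$$\dim\bigl(C_{p_j}+\langle v_1,\dots,v_{j-1}\rangle\bigr)\ge
\min\bigl(\sigma+j,\ \max(\sigma,q)+1\bigr).$$
Project to $\bigwedge^2(\Omega^a/\langle v_1,\dots,v_{j-1}\rangle)$. This
kills the contribution of the previous points, and shows that $p_j$ raises
the rank by at least
$$\min\bigl(\sigma,\ \max(\sigma,q)+1-j\bigr)=\gamma(q+1-j).$$

Now let $\ell_1,\dots,\ell_t$ be general combinations of
$\xi_1,\dots,\xi_x$. Let $Y_i$ be the reduced intersection of $Y$ with
$\{\ell_1=\dots=\ell_i=0\}$, and let $\varphi_n(i)$ be the dimension of
the restriction of $S_nW$ to $Y_i$. For $i<t$, the form $\ell_{i+1}$ is
not a zero divisor on $Y_i$ and vanishes on $Y_{i+1}$. Hence
$\varphi_n(i)\ge\varphi_{n-1}(i)+\varphi_n(i+1)$, and by iteration
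$$\dim S_{m-1}W=\varphi_{m-1}(0)\ge
\sum_{i=0}^{t-1}\nu_{m-2}(i+1)\,\varphi_0(i).$$

For $i\le t-1$, a general subspace of codimension $i$ in $L$ is spanned by
its intersection with $\pi(Y)$, see \cite[Proposition 18.10]{H}. Thus the
rational map from $Y^{x-c-i}$ to the Grassmannian of these subspaces is
dominant, and $Y_i$ contains $x-c-i$ general points of $Y$. Consequently
$\varphi_0(i)$ is at least the sum of the numbers $\gamma(q+1-j)$ with
$1\le j\le\min(q+1,\,x-c-i)$.

Put $l=q+1-j$. Since $x-c=y+q$, the term $\gamma(l)$ occurs for all $i$
with $i+1\le\min(t,y+l)$. Its total coefficient is therefore
$\nu_{m-1}(y+\min(s,l))$.
\end{proof}

\begin{Lem}\label{ineq}
For $s\ge1$ and $0\le c\le b-s$, one has
$\Phi(s,c)-c(x-c)\ge s(bA-x)$.
\end{Lem}
\begin{proof}
By \eqref{convex} and the inequality $\nu_{m-1}(y)\ge y$, the left side is
at least
$$\Psi=AG+y\max(\sigma-q,0)-c(x-c),$$
where $G=\sum_{l=1}^q\gamma(l)\bigl(1+\kappa(\min(s,l)-1)\bigr)$. Put
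$c_0=(b-s)/2$ and $\mu=1+\kappa(s-1)$. Summing, we find
$$G=\begin{cases}
\mu\bigl(\sigma q-\binom\sigma2\bigr)-\kappa\,\frac{s^3-s}6
&\text{if } c\le c_0,\\[4pt]
\mu\bigl(\sigma q-\binom q2\bigr)-\kappa\,\frac{s^3-s}6
-\kappa(\sigma-q)\binom s2&\text{if } c\ge c_0.
\end{cases}$$
These are quadratic polynomials in $c$ with leading coefficient
$-3\mu/2$, and they agree at $c_0$. So $\Psi$ is concave on each of the
real intervals $[0,c_0]$ and $[c_0,b-s]$. It suffices to prove that
$\Psi\ge s(bA-x)$ at their endpoints. If $c_0<1$, the only integers in the
range are $0$ and $b-s$, and $c_0$ need not be considered.

(1) Let $c=0$. Then
$G=sb+s(s-1)\bigl(\kappa\,\frac{3b-2s+1}3-\frac12\bigr)\ge sb$, because
$3b-2s+1\ge a$.

(2) Let $c=b-s$. Then
$G=sb+s(s-1)\bigl(\kappa(\frac{s+1}3+\frac c2)-\frac12\bigr)\ge sb$,
because $s+1+c=a$. The other terms of $\Psi$ add up to
$yc-c(y+s)\ge-sx$.

(3) Let $c=c_0\ge1$. Then $\sigma=q=s+c$ and $a=s+2c+1\le c(s+3)$. We get
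$$G-sb=\frac{c(c-s)}2+\frac{s(s-1)}6+\frac{(s-1)c(s+3)}{6a}
\ge\frac{c(c-s)}2+\frac{s^2-1}6.$$
Assume that $c\le s$. The last expression is $0$ for $s=1$, and it is at
least $(s^2-4)/24\ge0$ for $s\ge2$. Since $c(x-c)\le sx$, we are done.
Assume that $c>s$. Since $A\ge2(y+1)$ and $x=y+s+2c$, we obtain
$$A(G-sb)\ge(c-s)\,c\,(y+1)\ge(c-s)(y+c)-s^2=c(x-c)-sx.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{excess}]
Cutting with general hyperplanes over $\CC$ and passing to a component, we
may assume that $\dim X=x$. Since $bA-x>0$, we may increase $s$ and assume
that the zero locus of $\omega$ on $X$ has an irreducible component $Y$ of
dimension $y+s$. Complete $\xi_1,\dots,\xi_a$ to a linear map
$\pi:V\to\Omega^x$, defined over $\CC$ and finite on $X$. Let $L$ be the
span of $\pi(Y)$ and let $c$ be its codimension. Then $c\le b-s$. If $K'$
is the algebraic closure of $K(L)$, the dimension of the Grassmannian
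gives
$$\tau_K(\omega)\le c(x-c)+\tau_{K'}(\omega).$$

Let $\cT\subset\cS$ be the space of the tuples $D\omega$, where $D$ runs
over the $K'$-derivations of $\Omega$, acting on the coefficients. This is
the tangent space at $\omega$ to the smallest $K'$-variety containing
$\omega$. It has dimension $\tau_{K'}(\omega)$ and is defined over
$K'(\omega)$.

Let $p\in V$ be a generic point of $Y$, and let $X'$ be the smallest
$K'$-variety containing $p$. Then $Y\subset X'\subset X\cap\pi^{-1}(L)$,
so $\dim X'\le x-c$. Moreover $p$ is a smooth point of $X'$.
Differentiating the identity $\omega(p)=0$, we get
$$(D\omega)(p)=-d\omega_p(Dp),\qquad Dp\in T_pX'.$$
The differential $d\omega_p$ vanishes on $T_pY$. Hence the values of $\cT$
at $p$ span at most $(x-c)-(y+s)=b-\sigma$ dimensions. Since $p$ is
generic over $K'(\omega)$, the same holds at every point of $Y$. By Lemma
\ref{linear}, $\tau_{K'}(\omega)\le\dim\cS-\Phi(s,c)$, and Lemma
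\ref{ineq} concludes the proof.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main2}}\label{pf}

We now combine one element of $\cS$ with $B$ auxiliary hypersurfaces.

\begin{Def}\label{adm}
Let $a\ge2$ and $B\ge0$ be integers. Put $b=a-1$, $a'=\lfloor a/2\rfloor$,
$x=N-B$, $y=x-b$ and $A=\nu_{m-1}(y+1)$. We call $(a,B)$ {\it admissible}
for $(m,N)$ if the following conditions hold:

(A1) $y\ge2$ and $(m-1)a\ge2(y+1)$;

(A2) $bA-x\ge k_0$;

(A3) either $k_0<\nu_m(a+1)$, or $B\ge\nu_d(N-a)/\nu_m(N-a')$.
\end{Def}

\begin{Prop}\label{crit}
If there is an admissible pair for $(m,N)$, then $(m,N)$ is good.
\end{Prop}
\begin{proof}
We first construct $f=(f_1,\dots,f_B)$. Suppose that $f_1,\dots,f_{l-1}$
have been chosen, and let $X_{l-1}$ be their zero locus, with $X_0=V$.
Choose $a'$ linear forms over $\CC$, general with respect to $P$ and to the
components of $X_{l-1}$. Let $J_l\subset S_m$ be the part of degree $m$ of
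the ideal which they generate. The set $Z$ imposes $k-\delta_{a'}$
conditions on $J_l$. We let $f_l$ be a generic element of $J_l\cap I(Z)$.

Call the index $l$ {\it improper} if $f_l$ vanishes on a component of
$X_{l-1}$. Every such component has dimension at least $x+1$. Our $a'$
linear forms are part of a set of $x+1$ linear forms which are
algebraically independent on it. So the number of conditions which it
imposes on $J_l$ is at least
$$\nu_m(x+1)-\nu_m(x+1-a')=\sum_{i=0}^{a'-1}\nu_{m-1}(y+a-i)
\ge A\,\frac{a'(3a-a'-1)}a\ge bA\ge k.$$
Here we used \eqref{convex}, the inequalities $b/2\le a'\le a-1$, and
(A2). If there are $n$ improper indices, it follows that
$$\tau(f)\le\sum_l\dim J_l-nk.$$
Moreover all the components of $X_B$ have dimension between $x$ and $x+n$.

Next choose $\xi_1,\dots,\xi_N$ over $\CC$, general with respect to $P$
and to the components of $X_B$. Let $\cS$ be the space of syzygies of
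$\xi_1,\dots,\xi_a$. Let $\cS_Z$ be the subspace of those which vanish on
$Z$, and put $\rho=\dim\cS-\dim\cS_Z$. Consider the map
$(Q_i)\mapsto\sum\xi_iQ_i$. On $S_m^{\,a}$ its kernel is $\cS$, and the
annihilator of its image is $S^dU_a$. On $I(Z)_m^{\,a}$ its kernel is
$\cS_Z$, and the annihilator of its image contains $P^{(1)}+S^dU_a$.
Comparing dimensions, and using Lemma \ref{green} and (A3), we get
\begin{equation}\label{dual}
\rho+\dim P^{(1)}\le ak+\dim(P^{(1)}\cap S^dU_a)\le ak+B\delta_{a'}.
\end{equation}

Let $\omega$ be a generic element of $\cS_Z$. Let $s\ge0$ be the least
integer such that, on each component $X$ of $X_B$, the zero locus of
$\omega$ has dimension at most $\dim X-b+s$. By Proposition \ref{excess},
applied over the algebraic closure of $\CC(f)$, and by (A2),
$$\tau(\omega\mid f)\le\dim\cS-sk.$$
The common zero locus of $f$ and $\omega$ contains $Z$ and has dimension
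at most $y+n+s$. So $\tau(Z\mid f,\omega)\le(y+n+s-1)k$. In the sum of our
three estimates $n$ and $s$ cancel, and
$$\tau(Z,f,\omega)\le\sum_l\dim J_l+\dim\cS+(y-1)k.$$
On the other hand, by construction,
$$\tau(Z,f,\omega)=\tau(Z)+\sum_l\dim J_l-B(k-\delta_{a'})+\dim\cS-\rho.$$
Hence $\tau(Z)\le B(k-\delta_{a'})+\rho+(y-1)k$. By \eqref{basic} and
\eqref{dual},
$$\tau(F)\le(B+a+y-1)k=Nk.\qedhere$$
\end{proof}

It remains to find admissible pairs. For quartics no auxiliary
hypersurface is needed.

\begin{Lem}\label{quartic}
There is an admissible pair if $m=3$ and $N\ge10$.
\end{Lem}
\begin{proof}
Put $u=N+2\ge12$, so that $E<u^3/24$. Take $B=0$ and
$b=\lceil0.63u-2.5\rceil$. Then $y=u-2-b\ge2$ and $2b\ge u-2$, which gives
(A1). Condition (A3) holds because
$$6\nu_3(a+1)=(b+3)^3-(b+3)\ge(b+2.5)^3\ge(0.63u)^3>u^3/4.$$
Finally $2bA=b(u-1-b)(u-b)$ is a decreasing function of $b$ on
$[u/3,u-1]$. Therefore
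\begin{align*}
2bA&\ge(0.63u-1.5)(0.37u+0.5)(0.37u+1.5)\\
&\ge0.086u^3+0.26u^2-0.64u-1.2\ \ge\ u^3/12+2u.
\end{align*}
This gives (A2).
\end{proof}

\begin{Lem}\label{large}
There is an admissible pair if $m=4$ and $N>40$, and also if $m\ge5$ and
$N>6d$.
\end{Lem}
\begin{proof}
Take $a=\lceil2N/d\rceil$, so that $bd/2<N\le ad/2$. Then $b\ge12$, and
$b\ge16$ if $m=4$. Take
$$B=\lceil\beta\rceil,\qquad
\beta=\frac{3\bigl((m-1)(b+3)+2\bigr)}{14d}.$$
We have $B\ge2$ and $y>(m-1)b/2-\beta-1\ge2$. The second inequality in
(A1) reads $ad\ge2(N+2-B)$, so it holds.

Put $z=N-a\le(m-1)a/2$. Since $a-a'\ge a/2$ and $a/(a+2)\ge6/7$,
$$\frac{\nu_m(N-a')}{\nu_m(z)}=\prod_{i=0}^{m-1}
\Bigl(1+\frac{a-a'}{z+i}\Bigr)\ge\Bigl(1+\frac{6}{7(m-1)}\Bigr)^m
\ge e^{6/7}>\frac73.$$
Also $\nu_d(z)/\nu_m(z)=(z+m)/d\le7\beta/3$. This proves (A3).

For (A2), we have
$$\frac{bA}E=\frac{bmd}{N+m}\prod_{i=1}^{m-1}\frac{y+i}{N+i}
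\ge\frac{bmd}{N+m}\Bigl(\frac{y+1}{N+1}\Bigr)^{m-1}.$$
For fixed $b$ and $B$, the logarithmic derivative of the right side with
respect to $N$ is
$$\frac{(m-1)(b+B)}{(y+1)(N+1)}-\frac1{N+m}.$$
By (A1) it is positive between $bd/2$ and the given value of $N$. So we
may replace $N$ by $bd/2$, and we obtain
\begin{equation}\label{ratio}
\frac{bA}E\ge\frac{2mb}{b+2}\,\theta^{m-1},\qquad
\theta=\frac{(m-1)b-2\beta}{bd+2}.
\end{equation}
This bound increases with $b$. For $m=4$, $b=16$ it exceeds $1.02$. For
$b=12$ and $m=5,6,7,8$ it exceeds $1.02$, $1.1$, $1.2$, $1.3$
respectively. For $b=12$ and $m\ge9$ we have $\theta\ge1-2.71/d$. The
inequality $-\log(1-w)\le w+w^2/(2-2w)$ then gives
$\theta^{d-2}\ge e^{-2.71}$, so the bound \eqref{ratio} is at least
$\frac{108}7e^{-2.71}>1.02$.

In all cases $E\ge N^4/120\ge50N$. Hence $bA-x\ge1.02E-N\ge E$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
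For $m\ge10$ we have $m^2-3m-2\ge6d$. So Propositions \ref{tiny} and
\ref{few} and Lemmas \ref{quartic} and \ref{large} leave out only the
following pairs:
$$\begin{array}{c|ccccccc}
m&3&4&5&6&7&8&9\\ \hline
N&5\text{--}9&5\text{--}40&5,\ 9\text{--}36&4,\ 17\text{--}42&
4,\ 27\text{--}48&4,\ 39\text{--}54&53\text{--}60
\end{array}$$
Admissible pairs for them are given in section \ref{low}. By Proposition
\ref{crit}, every pair $(m,N)$ with $m\ge3$ is good.

The set $G_r$ of the forms of gradient rank at most $r$ is constructible.
Let $F$ be a generic point of a component of its closure. Then
$F\in P_Z^{(1)}$ for a set $Z$ of $k\le r$ points over $\Omega$, whose
$m$-th powers may be assumed independent. If $k\le k_0$, then
$\tau(F)\le Nk$ because $(m,N)$ is good. If $k>k_0$, then
$\tau(F)\le\nu_d(N)\le Nk$. Thus $\dim G_r\le Nr$.

By the Alexander--Hirschowitz Theorem \cite{AH}, for $d\ge4$ one has
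$\dim\sigma_r=\min(Nr,\nu_d(N))$, except when $d=4$ and
$(N,r)=(3,5),(4,9),(5,14)$. In these cases $\sigma_r$ is a hypersurface.
Let $r$ be at most the generic Waring rank. It follows that
$$\dim\sigma_r>N(r-1)\ge\dim G_{r-1},$$
unless $d=4$, $N=3,4,5$ and $r=\nu_2(N)$. Outside these three cases, a
general element of $\sigma_r$ therefore has gradient rank $r$.

In the three remaining cases $\sigma_r=S^4V$. The second derivatives of a
general quartic span $S^2V$, and in any expression \eqref{dec} they lie in
the span of the $z_j^2$. So the gradient rank is again $r$. This proves
Theorem \ref{main2}. Theorem \ref{main} is the case where $r$ is the
generic Waring rank.
\end{proof}

\section{The cases of low dimension}\label{low}

Each row of the table below gives a pair $(a,B)$ which is admissible for
all $N$ in the indicated range. The two sides of (A2) are shown for the
smallest $N$ of the range. The last column shows the quotient
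$\nu_d(N-a)/\nu_m(N-a')$ for the largest $N$, rounded up. In the rows with
$B=0$ the first alternative of (A3) holds instead.

Only the ends of each range have to be checked. Indeed, for fixed $(a,B)$,
condition (A3) and the second inequality of (A1) are hardest to satisfy at
the largest $N$, while $y\ge2$ is hardest at the smallest. In each row
which contains several values of $N$, the inequality (A2) is strict at the
smallest one, so that $bA\ge E+x$ there. When $N$ increases by one, the
numbers $A$, $E$, $x$ are multiplied respectively by
$$1+\frac{m-1}{y+1},\qquad1+\frac m{N+1},\qquad1+\frac1x.$$
By (A1) the first factor is the largest, so the inequality $bA\ge E+x$
persists.

{\small
$$\begin{array}{c|c|cc|rr|c}
m&N&a&B&bA-x&k_0&\text{(A3)}\\ \hline
3&5&4&0&13&13&\\
&6&4&0&24&20&\\
&7\text{--}8&5&0&33&29&\\
&9&6&0&66&54&\\ \hline
4&5&3&0&35&25&\\
&6\text{--}7&4&0&54&41&\\
&8&4&1&98&98&0.45\\
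&9&4&1&160&142&0.60\\
&10\text{--}11&5&1&215&200&0.51\\
&12\text{--}14&6&1&409&363&0.80\\
&15\text{--}19&8&1&826&775&0.99\\
&20\text{--}25&11&1&2181&2125&0.97\\
&26\text{--}30&12&2&6136&5480&1.51\\
&31\text{--}37&15&2&11395&10471&1.61\\
&38\text{--}40&16&2&30324&22385&1.88\\ \hline
5&5&3&0&65&41&\\
&9\text{--}11&4&1&370&333&0.72\\
&12\text{--}17&6&1&1039&1031&0.94\\
&18\text{--}24&9&1&5703&5608&0.92\\
&25\text{--}33&11&2&23777&23750&1.47\\
&34\text{--}36&12&2&139118&95959&1.71\\ \hline
6&4&3&0&38&29&\\
&17\text{--}23&7&1&18002&14420&0.97\\
&24\text{--}31&9&2&93002&84824&1.31\\
&32\text{--}42&12&2&467514&394382&1.86\\ \hline
7&4&3&0&52&41&\\
&27\text{--}36&9&2&807551&672451&1.44\\
&37\text{--}48&12&3&5225186&4790070&1.97\\ \hline
8&4&3&0&68&54&\\
&39\text{--}54&12&3&37024380&34939721&2.06\\ \hline
9&53\text{--}60&12&3&3459032395&2028659126&2.13
\end{array}$$
}

\end{document}
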